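\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\StA{\mathcal{A}}
\def\HH{\mathsf{H}}
\def\red{\mathrm{red}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\title{Iterated doubles of $\StA(1)$-modules and their realisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker showed that the $k$-fold double of the Joker is the cohomology of a
finite spectrum exactly when $k\leq2$. We study the same question for an
arbitrary finite $\mathcal{A}(1)$-module. For $k\leq2$ we realise the
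$k$-fold double whenever, after removing free summands,
$\mathrm{Sq}^2\mathrm{Sq}^1\mathrm{Sq}^2$ factors through $\mathrm{Sq}^1$
on one side. This covers all stably invertible modules, all
$\mathcal{A}(0)$-free modules, and all cyclic modules except
$\mathcal{A}(1)/\!/\mathcal{A}(0)$. For $k\geq3$ we determine exactly
which modules have a realisable $k$-fold double.
\end{abstract}

\maketitle

\section*{Introduction}

Adams \& Priddy~\cite{AP} found that, up to shifts and syzygies, there is
just one non-trivial stably invertible module over the subalgebra $\StA(1)$
of the mod~$2$ Steenrod algebra~$\StA$. This is the Joker, drawn below with
degrees increasing to the right, straight edges for $\Sq^1$ and curved
edges for $\Sq^2$.
\[
\xymatrix{
\bullet\ar@{-}[r]\ar@/^15pt/@{-}[rr] & \bullet\ar@/_15pt/@{-}[rr]
& \bullet\ar@/^15pt/@{-}[rr] & \bullet\ar@{-}[r] & \bullet
}
\]

\medskip
Any $\StA(1)$-module $M$ has a $k$-fold double $\Delta^{(k)}M$. This is an
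$\StA(k+1)$-module in which degrees are multiplied by $2^k$, and
$\Sq^{2^k}$, $\Sq^{2^{k+1}}$ take over the r\^oles of $\Sq^1$, $\Sq^2$. We
call $M$ \emph{$k$-realisable} if $\Delta^{(k)}M$ is isomorphic, as an
$\StA(k+1)$-module, to the cohomology of a finite $2$-local spectrum.
Extending a construction of Eccles and of Hopkins, Baker~\cite{Ba} proved
that the Joker is $k$-realisable if and only if $k\leq2$. Baker \&
Bauer~\cite{BB} continued his study of realisations of these particular
modules by spaces.

Here we replace the Joker by an arbitrary finite module $M$. Write
$M^{\red}$ for what is left after removing free summands. We will prove
the following in Theorems~\ref{thm:low} and~\ref{thm:high}.
\begin{itemize}
\item $M$ is $k$-realisable for $k=0,1,2$ provided that on $M^{\red}$ either
\[
\im(\Sq^2\Sq^1\Sq^2)\subseteq\im\Sq^1
\quad\text{or}\quad
\ker\Sq^1\subseteq\ker(\Sq^2\Sq^1\Sq^2).
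\]
\item $M$ is $3$-realisable if and only if $\Sq^1$ and $\Sq^2$ commute on
$M$ and $\Sq^2(\ker\Sq^1)\subseteq\im\Sq^1$.
\item For $k\geq4$, $M$ is $k$-realisable if and only if $\Sq^1$ and
$\Sq^2$ act trivially.
\end{itemize}
The first statement applies to every module annihilated by
$\Sq^2\Sq^1\Sq^2$, such as the Joker, and to every module whose
$\Sq^1$-homology has dimension at most~$1$. It follows that the range
$k\leq2$ found for the Joker is the exact range for \emph{every} stably
invertible module of dimension greater than~$1$. We also settle the
question for all cyclic modules and all~$k$. This includes the second
double of $\StA(1)$, where the construction in~\cite{Ba} stopped. For
$k\leq2$ our condition is only sufficient, and we do not obtain a
classification of all modules in that range.

There are several related results in the literature. Realisations of
$\StA(1)$ are due to Davis \& Mahowald~\cite{DM}, and its first double is
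treated in~\cite{Ba}. Bhattacharya, Guillou \& Li~\cite{BGL} and
Morris~\cite{Mo} obtain motivic versions from smash powers of question
mark complexes, and our treatment of free modules is a variant of that
idea. Smash products of Jokers, question marks and their duals realise all
invertible modules \emph{up to free summands}; our results need no added
summands. Adamyk~\cite{Ak} gave necessary conditions for an
$\StA(1)$-action to extend to~$\StA$, and settled that question for
modules with trivial $Q_1$-homology. Theorem~\ref{thm:low} supplies a
sufficient condition for such an extension. Our non-existence proofs use
the $K$-theoretic method of Adams \& Atiyah~\cite{AA} and
Hubbuck~\cite{Hu}.

For $k\leq2$, the idea is to present $M$ as an extension of one direct sum
of standard modules by another. The standard modules are realised using
stunted projective spaces, and each entry of the extension matrix is
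realised separately. The resulting spectrum is the cofibre of a single map
between wedges, so however large $M$ is, no stem beyond the fifteenth is
needed.

\section*{Conventions \& notations}

Spectra are finite and $2$-local, $\pi_n$ is the $2$-local stable
$n$-stem, and $C(f)$ is the mapping cone of~$f$. Suspensions of maps are
often suppressed. A \emph{module} is a finite dimensional graded left
$\StA(1)$-module, and $M[m]$ is $M$ shifted up by~$m$. Elements and linear
functionals are homogeneous. We set
\[
a=\Sq^1,\qquad b=\Sq^2,\qquad c=bab.
\]
The defining relations $a^2=0$, $b^2=aba$ imply $ab^2=b^2a=bc=cb=0$ and
$ac=ca=b^3$. A module is \emph{reduced}, i.e., has no free summand, exactly
when $ac$ acts trivially. Every module is the sum of a free module and a
reduced one~\cite{Ma}.

We put $d=2^k$. If $H^*(X;\F_2)$ is concentrated in degrees divisible
by~$d$, then $\StA$ acts on it through the $k$-fold Verschiebung; see
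\cite[appendix~A]{Ba}. So there is an $\StA$-module $\HH(X)$ with
$\HH(X)^i=H^{di}(X;\F_2)$, on which $a$ and $b$ act as $\Sq^d$ and
$\Sq^{2d}$. We say that $X$ \emph{realises} $M$ if $\HH(X)\cong M$ over
$\StA(1)$. The functor $\HH$ respects wedges, smash products and duals.

\section{Some small modules and their realisations}\label{sec:small}

Until Section~\ref{sec:high} we take $k=0,1,2$, and $h\in\pi_{d-1}$
denotes $2,\eta,\nu$ respectively.

Let $\Upsilon$ have a basis element $e_i$ in each degree $i\geq0$ except
$i=1$, the non-trivial operations being
\[
ae_{2j}=e_{2j+1}\quad(j\geq1),\qquad
be_{4j}=e_{4j+2},\quad be_{4j+3}=e_{4j+5}\quad(j\geq0).
\]
This is the infinite seagull of~\cite{Ak}, studied earlier in~\cite{Br}.
Let $\Upsilon^i$ be its quotient by the elements of degree greater
than~$i$. Write $P_m^n$ for the real, complex or quaternionic stunted
projective spectrum with cells in dimensions $dm,\dots,dn$. For $i\geq1$,
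let $Y^i$ be the fibre of
\[
\Sigma^dP_{-1}^{i-1}\longrightarrow\Sigma^dP_0^{i-1}\longrightarrow S^d,
\]
where the second map collapses the projective space to a point. The usual
formula $\Sq^rt^j=\binom jrt^{j+r}$ shows that $Y^i$ realises
$\Upsilon^i$, with $e_j$ corresponding to $t^{j-1}$. The maps
$Y^i\to Y^{i+1}$ induce the quotient maps.

\begin{rem}
It is asserted without proof in \cite[section~5]{Ba2} that the double of
$\Upsilon^5$ cannot be realised, but the complex version of $Y^5$ does
realise it.
\end{rem}

Let $E_a$ and $E_b=\Upsilon^2$ be the two dimensional modules generated in
degree~$0$ on which $a$ and $b$ respectively act non-trivially. Let
$Q=\Upsilon^3=\StA(1)/\StA(1)\{a,c\}$. We choose the realisations
\[
X(\F_2)=S^0,\qquad X(E_a)=C(h),\qquad X(E_b)=Y^2=C(h'),\qquad X(Q)=Y^3,
\]
where $h'$ generates $\pi_{2d-1}$. Realisations of $E_a$ and $E_b$ are
unique up to equivalence, since the attaching map is determined up to an
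odd multiple. In particular $X(Q)/S^0\simeq\Sigma^{2d}C(h)$.

Let $R$ be the module with basis
\[
p,\quad q,\quad bp,\quad abp=bq
\]
in degrees $0,1,2,3$, where $ap=aq=0$. Thus $R[1]$ is the positive degree
part of the Joker, and $p$ generates a copy of~$Q$. Up to shift, the
non-zero submodules of $R$ are $\F_2$, $E_a$, $E_b$, $Q$, $R$ and
$\Lambda=\F_2\{q,bp,abp\}$. We call these six modules and their shifts
\emph{basic}. We realise $\Lambda$ and $R$ by the homotopy pullbacks, over
the top cell, of suspensions of $X(E_b)$ and $X(E_a)$, and of $X(E_b)$ and
$X(Q)$, respectively. These six realisations and their suspensions will be
called \emph{standard}.

More generally, a realisation $X$ of $R$ is \emph{admissible} if some map
$X\to X(Q)$ induces the inclusion $Q\subseteq R$. Besides the standard one
we need, for each $n\geq1$, the pullback
\[
R_n=(Y^{4n+1}/Y^{4n-2})\times_{\Sigma^{4nd}C(h)}\Sigma^{(4n-2)d}X(Q)
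\]
over the top two cells. This is an admissible realisation of $R[4n-2]$, and
its projection to the first factor induces the inclusion of~$\Lambda$.
Similarly,
\[
Z_n=Y^{4n+1}\times_{\Sigma^{4nd}C(h)}\Sigma^{(4n-2)d}X(Q)
\]
realises the module $\Theta_n$ obtained from $\Upsilon^{4n+1}$ by adjoining
an element $g$ of degree $4n-2$ with $ag=0$ and $bg=e_{4n}$.

\begin{lem}\label{lem:homs}
Let $P'$ be a shift of $\F_2$, $E_a$, $E_b$ or $Q$, with its standard
realisation, and let $\varphi\colon P'\to P$ be a homomorphism to a basic
module. Then $\varphi$ is induced by a map from the standard realisation
of~$P$. If $P=R$ and $\varphi$ does not send the generator to~$q$, the same
holds for any admissible realisation.
\end{lem}
\begin{proof}
If $\varphi\neq0$, its image is cyclic and so is again one of the four
listed modules. The surjections between these are induced by inclusions of
skeleta. Their inclusions in basic modules are induced by pinch maps and
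projections of pullbacks. Under the last hypothesis, $\varphi$ factors
through $Q\subseteq R$.
\end{proof}

\subsection*{Extension classes}
Let $X'$ and $X''$ realise $M'$ and $M''$. Suppose that
$f\colon\Sigma^{-1}X'\to X''$ is zero in cohomology, which is automatic if
$k>0$. Then
\[
0\to M'\to\HH(C(f))\to M''\to0
\]
defines a class in $\Ext^1(M'',M')=\Ext^{1,0}_{\StA(1)}(M'',M')$, which is
additive and natural in~$f$. We call such classes \emph{realised}. They
form a subgroup, and they are preserved by pushing forward or pulling back
along homomorphisms induced by maps of spectra.

To describe an extension we choose a linear section $\ell$ and list its
non-zero \emph{defects}. The $a$-defect at $m\in M''$ is
$a\ell(m)+\ell(am)\in M'$, and similarly for~$b$. The defects on a basis
determine the class, and they add under Baer sum. The spectrum $X(Q)$ and
its dual show that the following three classes are realised. Each has a
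single defect, equal to the generator of the submodule.
\begin{equation}\label{eq:easy}
\begin{aligned}
\epsilon_1&\in\Ext^1(\F_2,E_b[1]), &&\text{with an $a$-defect at $1$},\\
\epsilon_2&\in\Ext^1(\F_2,E_a[2]), &&\text{with a $b$-defect at $1$},\\
\epsilon_3&\in\Ext^1(E_b,\F_2[3]), &&\text{with an $a$-defect at $e_2$}.
\end{aligned}
\end{equation}

\section{A normal form for modules}\label{sec:normal}

This section is purely algebraic.

\begin{lem}\label{lem:basic}
A module $P$ with $baP=0$ and $P=\ker a+\ker b$ is a direct sum of basic
modules.
\end{lem}
\begin{proof}
Let $Z=\ker a\cap\ker b$ be the socle. Then $abP\subseteq aP\subseteq Z$,
$aP=a(\ker b)$ and $bP=b(\ker a)$. Choose a basis of $Z$ containing bases
of $abP$, $aP$ and $bP\cap Z$; this is possible because the first two are
nested. For each basis vector $z$ make the following choices. If $z\in abP$,
choose $p\in\ker a$ with $abp=z$ and put $x=bp$. If $z\in aP\setminus abP$,
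choose $x\in\ker b$ with $ax=z$. If $z\in bP$, choose $q\in\ker a$ with
$bq=z$.

Together with $z$, the chosen elements span a basic submodule with socle
$\F_2z$. The sum of these submodules is direct because their socles are
independent. It contains $\ker b$, since any element of $\ker b$ can be
moved into $Z$ by subtracting some of the~$x$. It contains $\ker a$, since
any element of $\ker a$ can be moved into $\ker a\cap\ker ab$ by subtracting
some of the~$p$, and then into $Z$ by subtracting some of the~$q$.
\end{proof}

The next result isolates the part of a module on which $c$ acts
non-trivially.

\begin{prop}\label{prop:normal}
Let $M$ be a module with $cM\subseteq aM$. There is an epimorphism
$\rho\colon M\to T=\bigoplus_sT_s$ with $c(\ker\rho)=0$ and the following
properties. Each index $s$ has a length $n=n_s\geq1$ and a type $1$, $2$,
$3$ or~$4$, according to which $T_s$ is a shift of
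\[
\Upsilon^{4n-2},\qquad\Upsilon^{4n-1},\qquad\Theta_n
\qquad\text{or}\qquad\Upsilon^{4n+1}.
\]
There are elements $x_{s,0},\dots,x_{s,n}\in M$ with
\[
ax_{s,j}=cx_{s,j-1}\quad(j\geq1),\qquad cx_{s,n}=0,\qquad
\rho(x_{s,j})=e_{s,4j},
\]
where $e_{s,i}$ is the copy of $e_i$ in $T_s$, or zero if there is none.
Furthermore:
\begin{itemize}
\item In type $1$, $x_{s,n}=bp_s$ with $ap_s=0$ and $\rho(p_s)=0$. There
is a functional $\zeta_s$ on $M$ such that $\zeta_sba$ is the
$e_{s,4n-2}$-coordinate of~$\rho$, and for all $s'$ of type~$1$,
\[
\zeta_s(bp_{s'})=0,\qquad\zeta_s(abp_{s'})=\delta_{s,s'}.
\]
\item In type $2$, $bx_{s,n}=0$.
\item In type $3$, $x_{s,n}=bg_s$, where $\rho(g_s)$ is the element $g$
of~$T_s$.
\end{itemize}
\end{prop}
\begin{proof}
The hypothesis gives $ac=ca=b^3=0$ on~$M$.

\emph{Step 1: chains.}
Consider the subspaces
\[
U_0=0\ \subseteq\ U_1=baM\ \subseteq\ U_2=bM\cap\ker b\ \subseteq\
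U_3=bM\ \subseteq\ U_4=\ker c.
\]
As the degree $i$ varies, the maps
\[
U_1^i\hookrightarrow U_2^i\hookrightarrow U_3^i\hookrightarrow
U_4^i\hookrightarrow M^i,
\qquad
(aM)^{i+1}\xleftarrow{\ a\ }M^i\xrightarrow{\ c\ }(aM)^{i+5}
\]
form a representation of a finite quiver, with the relations that each
composite $U_4^i\to M^i\to(aM)^{i+5}$ vanishes. At most two arrows enter
and at most two leave any vertex, and each arrow has at most one non-zero
continuation on either side. So these relations define a string algebra.
The underlying graph is a forest, so there are no bands. By Butler \&
Ringel \cite[section~3]{BR}, the representation is a direct sum of string
modules. Each of these consists of copies of $\F_2$ joined by identity maps
along a path in the underlying graph.

Let $s$ index the summands on which $c\neq0$. The path of $s$ meets
consecutive spaces $M^i,M^{i+4},\dots,M^{i+4n}$, in basis vectors
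$x_{s,0},\dots,x_{s,n}$ with $ax_{s,j}=cx_{s,j-1}\neq0$ for $j\geq1$. In
every summand the arrows $a$ are onto and $U_4$ is the kernel of~$c$. Hence
$cx_{s,n}=0$ and $n\geq1$. Define the type of $s$ to be the least $\tau$
with $x_{s,n}\in U_\tau$.

The decomposition gives bases of $M$ and $aM$. Let $\xi_{s,j}$ be the
coordinate of $x_{s,j}$ on~$M$. For $j\geq1$, let $\zeta_{s,j}$ be the
coordinate of $ax_{s,j}$ on $aM$, extended in any way to~$M$. Then
\begin{equation}\label{eq:functionals}
\zeta_{s,j}a=\xi_{s,j},\qquad\zeta_{s,j}c=\xi_{s,j-1},\qquad
\xi_{s,n}(U_{\tau-1})=0,\qquad
\ker c=\bigcap_{s,\ j<n_s}\ker\xi_{s,j}.
\end{equation}
For $j\geq1$ we have $bax_{s,j}=bcx_{s,j-1}=0$, and so $b^2x_{s,j}=0$.

For $s$ of type~$3$, choose $g_s$ with $bg_s=x_{s,n}$ and put
$\gamma_s=\xi_{s,n}b$. Then $cg_s=bax_{s,n}=0$ and
$\gamma_s(g_{s'})=\delta_{s,s'}$. As $b(\ker b^2)=U_2$, the functional
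$\gamma_s$ vanishes on $\ker b^2$, which contains $aM$, $bM$ and all
$x_{s',j}$ with $j\geq1$. In particular $\gamma_s=\varphi_sb^2$ for some
functional $\varphi_s$.

Whenever $s$ has type~$4$, $s'$ has type~$3$ and $\xi_{s,n}(g_{s'})\neq0$,
add $\gamma_{s'}$ to $\xi_{s,n}$ and $\varphi_{s'}ab$ to $\zeta_{s,n}$. This
preserves \eqref{eq:functionals} and makes $\xi_{s,n}$ vanish on all the
$g_{s'}$. The $\xi$ remain dual to the $x$, except perhaps for the values
$\xi_{s,n}(x_{s',0})$ with $s$ of type~$4$.

\emph{Step 2: the epimorphism.}
Dropping $s$ from the notation, define the coordinates of $\rho$ at those
of the following basis elements which are present in $T_s$:
\[
\begin{array}{c|ccccc}
\text{element}&e_{4j}&e_{4j+1}&e_{4j+2}&e_{4j+3}&g\\ \hline
\text{coordinate}&\xi_j&\zeta_j&\zeta_{j+1}ba&\zeta_{j+1}b&\gamma
\end{array}
\]
Precomposing these with $a$ gives $0$, $\xi_j$, $0$, $\zeta_{j+1}ba$, $0$.
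Precomposing with $b$ gives $\xi_jb$, $\zeta_jb$, $\xi_j$, $\xi_{j+1}ba$,
$0$. By \eqref{eq:functionals}, $\xi_jb=0$ for $j<n$, while $\xi_nb$ is
$\gamma$ in type~$3$ and zero in type~$4$. Also $\xi_{j+1}ba=0$ unless
$j+1=n$ and the type is~$1$, and then $e_{4j+3}$ is absent. So $\rho$ is a
module homomorphism. The last identity in \eqref{eq:functionals} gives
$c(\ker\rho)=0$.

The module $T$ is generated by the $e_{s,4j}$ with $j<n_s$, the elements
$g$ of type~$3$, and the $e_{s,4n}$ of type~$4$. Call the last two kinds
\emph{upper} generators. The remaining basis elements span $aT+bT$, and the
$e_{s,i}$ with $i$ odd span $aT$. By inspection,
\[
aT=abT+cT,\qquad aT\cap bT=cT.
\]
Step~1 gives
\[
\rho(x_{s,j})+e_{s,4j}\in aT\quad(j\geq1),\qquad
\rho(g_s)+g\in aT+bT,
\]
while $\rho(x_{s,0})+e_{s,0}$ lies in the span of $aT+bT$ and the upper
generators. Hence $\rho$ is onto.

\emph{Step 3: removing the error terms.}
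We keep $\rho$ fixed. None of the following changes affects $cx_{s,j}$, or
$ax_{s,j}$ for $j\geq1$.

The error for $x_{s,0}$ lies in $\rho(\ker c)$, since $\ker c$ contains
$aM+bM$ and all $g_{s'}$ and $x_{s',n_{s'}}$. Remove it by adding an element
of $\ker c$. If $0<j<n$, or if $j=n$ in type~$4$, correct $x_{s,j}$ by an
element of~$aM$.

In type~$2$ we have $\rho(x_{s,n})\in aT\cap bT=\rho(cM)$. Correct
$x_{s,n}$ by an element of $cM$, which preserves $bx_{s,n}=0$.

In type~$3$ the error for $g_s$ lies in $\rho(abM+bM)$, and $ab$ kills
$abM+bM$. Correct $g_s$ by an element of this subspace and redefine
$x_{s,n}=bg_s$.

In type~$1$ write $x_{s,n}=bp_s$ with $p_s\in aM$. Then $\rho(p_s)$ lies in
$aT=\rho(abM+cM)$, and both $a$ and $ab$ kill $abM+cM$. So we may correct
$p_s$ to have $\rho(p_s)=0$. Put $\zeta_s=\zeta_{s,n}$ and
$q_s=abx_{s,n-1}$. The $q_s$ are killed by $a$, $ab$ and $\rho$, and
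$\zeta_s(bq_{s'})=\delta_{s,s'}$. By adding suitable $q_s$ to the $p_{s'}$
we arrange that all $\zeta_s(bp_{s'})$ vanish. Finally redefine
$x_{s,n}=bp_s$.
\end{proof}

\section{Some Toda bracket calculations}\label{sec:Toda}

We will use these facts from Toda \cite[chapter~XIV]{To}:
\[
\pi_4=\pi_{12}=0,\quad2\pi_6=0,\quad\nu\sigma=0,\quad\sigma\pi_8=0,\quad
\pi_{14}=\F_2\{\sigma^2,\kappa\},\quad\eta\kappa\neq0.
\]
For $k=2$ the next lemma identifies particular elements of the brackets
$\langle\sigma,\nu,2\nu\rangle$ and $\langle\nu,2\nu,\sigma\rangle$. It
lets us ignore the way in which the attaching maps in $Y^i$ vary with~$i$.

\begin{lem}\label{lem:rigid}
Let $\delta\in\pi_{2d-1}C(h)$, and suppose that $\Sq^{2d}$ acts trivially
in the cohomology of $C(\delta)$. Then $\delta\circ h'=0$, and
$u\circ\delta=0$ for every $u\colon\Sigma^{2d-1}C(h)\to S^0$. If $k=0$,
then $\delta=0$.
\end{lem}
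\begin{proof}
Let $i$ be the inclusion of the bottom cell. For $k=0$, $\pi_1C(2)$ has
order~$2$ and is generated by $i\eta$, so $\delta=0$. For $k=1$,
$\pi_3C(\eta)$ is generated by $i\nu$ and $\delta$ is an even multiple, so
the claims follow from $2\pi_6=0$.

For $k=2$, the cohomology extension of $C(\delta)$ splits over~$\StA$. So
$\delta$ has Adams filtration at least~$2$, and $u\delta$ and
$\delta\sigma$ have filtration at least~$3$. Since $\pi_4=0$, we have
$\delta\eta=iy$ with $y\in\pi_8$.

Now $u\delta\eta\in\sigma\pi_8=0$, so $u\delta\in\{0,\sigma^2\}$. As
$\sigma^2$ has filtration~$2$, we get $u\delta=0$. Since $\nu\sigma=0$, we
can write $\delta\sigma=iz$ with $z\in\pi_{14}$. Then
$i(z\eta)=i(y\sigma)=0$, and $\pi_{12}=0$ gives $z\eta=0$. So
$z\in\{0,\sigma^2\}$. The class $h_3^2$ is not divisible by $h_2$, and its
image in the Adams spectral sequence of $C(\nu)$ cannot be hit by a
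differential. Thus $i\sigma^2$ has filtration exactly~$2$, and $z=0$.
\end{proof}

In the following, $p$ denotes the generator of a shift of~$Q$.

\begin{prop}\label{prop:classes}
The following classes are realised.
\begin{itemize}
\item[(a)] $\lambda\in\Ext^1(E_b,Q[1])$, with $a$-defect $p$ at $e_0$ and
$b$-defect $abp$ at~$e_2$.
\item[(b)] $\mu\in\Ext^1(\F_2,R[1])$, with $a$-defect $p$ and $b$-defect
$q$, for any admissible realisation of~$R$.
\item[(c)] $\omega_n\in\Ext^1(\Theta_n,Q[4n-1])$, with $a$-defect $p$ at
$g$ and $b$-defect $abp$ at $e_{4n}$, for the realisation $Z_n$
of~$\Theta_n$.
\end{itemize}
\end{prop}
\begin{proof}
When $k=0$, we take the correction terms supplied by
Lemma~\ref{lem:rigid} to be zero. With this convention, all maps whose
cones are formed below vanish in cohomology.

(a) Follow $h\wedge1\colon\Sigma^{d-1}X(Q)\to X(Q)$ by the pinch map to the
top cell. The result factors through
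$\Sigma^{3d-1}C(h)\to S^{4d-1}\xrightarrow{h}S^{3d}$, which is null. So
$h\wedge1$ lifts to a map $j\colon\Sigma^{d-1}X(Q)\to C(h')$. In
$\HH(C(j))$ we have $ae_0=p$, and hence $be_2=abae_0=abp$. Also $ae_2=0$,
because the alternative $ae_2=bp$ contradicts $a^2=0$.

(b) If $X$ is admissible, then $\Sigma^dX$ is the cone of a map
$v\colon\Sigma^{d-1}X(Q)\to S^{2d}$. Let $v_0$ be $j$ followed by the pinch
map $C(h')\to S^{2d}$. Both $v$ and $v_0$ are null on the bottom cell, so
they factor through maps $\Sigma^{3d-1}C(h)\to S^{2d}$. In the cones of
both of these, $\Sq^{2d}$ acts non-trivially. Hence Lemma~\ref{lem:rigid}
applies to the Spanier--Whitehead dual of their difference $\delta'$, and
gives $h'\delta'=0$. Therefore $\delta'$ lifts to $C(h')$.

Adding this lift to $j$ gives a lift $j'$ of $v$ which agrees with $j$ on
the bottom cell. So $C(j')/S^0\simeq\Sigma^dX$, and the $a$-defect of the
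resulting extension is~$p$. The relation $b^2=aba$ forces the $b$-defect to
be~$q$.

(c) Desuspend so that $g$ has degree~$0$. Then
$Z_n=Y\times_{\Sigma^{2d}C(h)}X(Q)$, where $Y$ is a desuspension of
$Y^{4n+1}$. Let $\alpha\colon S^{4d-1}\to Y$ be the attaching map of the
top cell of $Y^{4n+2}$, and let $\delta_1\in\pi_{2d-1}C(h)$ be its
projection to the top two cells of~$Y$.

The map $h\wedge1$ on $C(h)$ is null on the bottom cell, so it factors
through the top cell by some $\delta_0\in\pi_{2d-1}C(h)$. The operation
$\Sq^{2d}$ is non-trivial on $C(\delta_1)$ because $be_{4n}=e_{4n+2}$. It is
non-trivial on $C(\delta_0)$ by the Cartan formula in $C(h)\wedge C(h)$.
Since $X(Q)$ is the cone of a map $\Sigma^{2d-1}C(h)\to S^0$,
Lemma~\ref{lem:rigid} shows that $\delta_1-\delta_0$ lifts to an element
$\beta\in\pi_{4d-1}X(Q)$.

Let $t\colon\Sigma^{d-1}X(Q)\to S^{4d-1}$ be the pinch map. The maps
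\[
\alpha t\colon\Sigma^{d-1}X(Q)\to Y,\qquad
h\wedge1+\beta t\colon\Sigma^{d-1}X(Q)\to X(Q)
\]
both project to $\delta_1t$, so they come from a map
$\Sigma^{d-1}X(Q)\to Z_n$. We compute the associated extension by
naturality. The first map shows that over $\Upsilon^{4n+1}$ there is a
section whose only defect is the $b$-defect $abp$ at $e_{4n}$. The second
shows that the $a$-defect at $g$ is~$p$. There is no $b$-defect at $g$
since $Q[1]$ vanishes in degree~$2$.
\end{proof}

\section{Constructing realisations for $k\leq2$}\label{sec:low}

\begin{thm}\label{thm:low}
Let $M$ be a module. Suppose that on $M^{\red}$ we have either
$\im c\subseteq\im a$ or $\ker a\subseteq\ker c$. Then $M$ is
$k$-realisable for $k=0,1,2$. In particular, the action of $\StA(1)$ on $M$
extends to an action of~$\StA$.
\end{thm}
\begin{proof}
We first dispose of free modules. The dual of $Q$ has a basis $f,af,baf$
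with $f$ in degree~$-3$. The Cartan formula gives
\[
abab(e_0\otimes f)=e_3\otimes baf\neq0.
\]
So $e_0\otimes f$ generates a free submodule of the $9$-dimensional module
$\HH(X(Q)\wedge DX(Q))$. This must be the kernel of the surjection to
$\F_2$ induced by the unit $S^0\to X(Q)\wedge DX(Q)$. Hence the cone of the
unit realises $\StA(1)[-3]$.

Duality interchanges the two hypotheses, so we may now assume that
$cM\subseteq aM$. Apply Proposition~\ref{prop:normal} and put $N=\ker\rho$,
so that $cN=0$.

\subsection*{The submodule}
Let $M'\subseteq N$ be generated by the elements of $N$ which are killed
by~$a$, together with those killed by both $b$ and~$ba$. It is a sum of
quotients of shifts of $Q$ and $E_a$. So $M'$ and its direct summands
satisfy the hypotheses of Lemma~\ref{lem:basic}.

For $s$ of type~$1$, put $q_s=abx_{s,n-1}$. Then $p_s,q_s\in N\cap\ker a$
and $bq_s=abp_s$, so $p\mapsto p_s$, $q\mapsto q_s$ defines a homomorphism
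from a shift of $R$ to~$M'$. In the other direction,
\[
r_s(m)=\zeta_s(abm)\,p+\zeta_s(bm)\,q+\zeta_s(am)\,bp+\zeta_s(m)\,abp
\]
is a homomorphism because $ba=b^2=0$ on~$M'$. The composite
$\bigoplus R\to M'\to\bigoplus R$ is the identity on the socle, so it is an
isomorphism. Thus $M'$ is the direct sum of these copies of $R$ and of
$\bigcap_s\ker r_s$. Decompose the latter into basic modules by
Lemma~\ref{lem:basic}.

Realise the copy of $R$ indexed by $s$ by a suspension of $R_{n_s}$, and
give the other summands their standard realisations. Let $X'$ be the wedge
of all these spectra.

The $q_s$-coordinate in this decomposition is $\zeta_sb$. Indeed, this
functional vanishes on $\ker r_s$ and on all $p_{s'}$, $bp_{s'}$ and
$abp_{s'}$, and it takes the value $\delta_{s,s'}$ on $q_{s'}$. Since
$\zeta_sba$ is the $e_{s,4n-2}$-coordinate of $\rho$, we conclude that
\begin{equation}\label{eq:noq}
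\text{$am$ has no $q_s$-component if $m\in N$, $m=x_{s',0}$ or $m=g_{s'}$.}
\end{equation}
In each of these cases $am$ lies in $N\cap\ker a\subseteq M'$.

By Lemma~\ref{lem:homs}, every homomorphism to $M'$ from a shift of $\F_2$
or $E_a$ is induced by a map from~$X'$; its generator cannot go to $q_s$
because $bq_s\neq0$. The same is true of a homomorphism from a shift of
$E_b$ or $Q$ which sends the generator to an element $am$ as
in~\eqref{eq:noq}. We will use these facts whenever we push a class
forward.

\subsection*{The quotient}
Define a linear section of $\rho$ over $T_s$ by
\[
e_{4j}\mapsto x_{s,j},\quad e_{4j+1}\mapsto ax_{s,j},\quad
e_{4j+2}\mapsto bx_{s,j},\quad e_{4j+3}\mapsto abx_{s,j},\quad g\mapsto g_s.
\]
Since $ax_{s,j}=cx_{s,j-1}$ and $bax_{s,j}=0$ for $j\geq1$, its defects
occur only at the two ends. The \emph{lower} defects are the $a$-defect
$ax_{s,0}$ at $e_0$ and the $b$-defect $abax_{s,0}$ at~$e_2$. The
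\emph{upper} defects are as follows.
\[
\begin{array}{c|l}
\text{type}&\text{upper defects}\\ \hline
1&\text{$a$-defect $q_s$ at $e_{4n-2}$}\\
2&\text{$b$-defect $ax_{s,n}$ at $e_{4n-1}$}\\
3&\text{$a$-defect $ag_s$ at $g$, and $b$-defect $abag_s$ at $e_{4n}$}\\
4&\text{$b$-defect $bx_{s,n}$ at $e_{4n}$}
\end{array}
\]
All of these lie in $M'$; in type~$4$, note that $bx_{s,n}\in N$ is killed
by $b$ and~$ba$. Hence
\[
M/M'\cong T\oplus N/M'.
\]
As $aN\subseteq M'$, the module $N/M'$ is a module over $\F_2[b]/(b^2)$,
and so is a sum of shifts of $\F_2$ and~$E_b$. Realise these in the
standard way, and realise each $T_s$ by a suspension of the appropriate
$Y^i$ or~$Z_n$. Let $X''$ be the wedge.

\subsection*{The extension class}
It remains to realise the class of $M$ in $\Ext^1(M/M',M')$ by a map
$\Sigma^{-1}X'\to X''$. By additivity we may treat each summand of $M/M'$
separately.

Over $T_s$ the class is the sum of a lower and an upper class. The lower
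class is obtained from $\lambda$ by pushing forward along
$p\mapsto ax_{s,0}$ and pulling back along the projection
$T_s\to\Upsilon^2$, which kills $g$ in type~$3$. This projection is induced
by $Y^2\to Y^i$, or in type~$3$ by a lift of $Y^2\to Y^{4n+1}$ to $Z_n$
with null second component. So the lower class is realised. The upper
classes are realised as follows.
\begin{itemize}
\item In type $1$, take the class of the pair $(Y^{4n+1},Y^{4n-2})$ and
push forward along $\Lambda\subseteq R$ into the summand indexed by~$s$.
This inclusion is induced by the first projection of $R_n$.
\item In type $2$, take the class of $(Y^{4n+1},Y^{4n-1})$ and push forward
along the map from $E_a$ with $e_{4n}\mapsto x_{s,n}$. Here $x_{s,n}\in N$
is killed by $b$ and $ba$.
\item In type $3$, push $\omega_n$ forward along $p\mapsto ag_s$.
\item In type $4$, take the class of $(Y^{4n+3},Y^{4n+1})$ and push forward
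along the map from $E_a$ with $e_{4n+2}\mapsto bx_{s,n}$.
\end{itemize}

Over a summand $E_b$ of $N/M'$, lift the generator to $m\in N$ and use the
section given by $m$ and $bm$. The $a$-defects are $am$ at $e_0$ and $abm$
at $e_2$, and the $b$-defect at $e_2$ is $abam$. The element $abm$ is in
the socle because $cN=0$. So the class is the sum of the pushforwards of
$\lambda$ along $p\mapsto am$ and of $\epsilon_3$ along $1\mapsto abm$.

Over a summand $\F_2$ of $N/M'$, lift the generator to $m\in N$. Let $u$
and $v$ be the components of the defects $am$ and $bm$ in a basic summand
$P$ of~$M'$. Then $au=0$ and $bv=abu$. If $abu\neq0$, then $P$ is a shift
of $R$ and $(u,v)=(p,q)$, so this component of the class is~$\mu$.
Otherwise it is the sum of the pushforwards of $\epsilon_1$ and
$\epsilon_2$ along the homomorphisms sending the generators to $u$ and~$v$.

Thus the whole class is realised by a map $\Sigma^{-1}X'\to X''$, and the
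cone of this map realises~$M$.
\end{proof}

\section{Higher doubles}\label{sec:high}

For $k\geq3$ the answer is complete.

\begin{thm}\label{thm:high}
Let $M$ be a module.
\begin{itemize}
\item[(a)] $M$ is $3$-realisable if and only if $ab=ba$ on $M$ and
$b(\ker a)\subseteq aM$.
\item[(b)] For $k\geq4$, $M$ is $k$-realisable if and only if $aM=bM=0$.
\end{itemize}
\end{thm}

We need the $2$-primary case of Adams' integrality theorem, which we state
for spectra with only even dimensional cells.

\begin{thm}[Adams~\cite{AdCh}]\label{thm:Adams}
Suppose that an element of $K^0(X)$ is trivial below dimension $2m$, and
that its Chern character has components $z_r\in H^{2m+2r}(X;\mathbb{Q})$.
Then $2^rz_r$ lies in $H^*(X;\Z_{(2)})$ and reduces modulo~$2$ to
$\chi(\Sq^{2r})z_0$.
\end{thm}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:high}]
Let $X$ realise $M$, with cells in dimensions divisible by~$d$. Put
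$V^i=H^{di}(X;\Z_{(2)})$. Lift a basis of each $V^i$ to $K$-theory classes
trivial below dimension~$di$. The Chern character then identifies
$K^0(X)_{(2)}$ with the image of a map
\[
1+\ch_1+\ch_2+\cdots\colon V\to V\otimes\mathbb{Q},
\]
where $\ch_j$ has degree~$j$. Since $\chi a=a$ and $\chi b=b$,
Theorem~\ref{thm:Adams} says that
\[
\tilde a=2^{d/2}\ch_1,\qquad\tilde b=2^d\ch_2
\]
are endomorphisms of $V$ which lift $a$ and~$b$.

The Adams operation $\psi^3$ preserves $K^0(X)_{(2)}$ and multiplies
$V^i\otimes\mathbb{Q}$ by $w^i$, where $w=3^{d/2}$. So there are
endomorphisms $G_j$ of $V$ of degree $j$ with
\[
1+w\ch_1+w^2\ch_2+\cdots=(1+\ch_1+\ch_2+\cdots)(1+G_1+G_2+\cdots).
\]
Comparing degrees gives
\begin{equation}\label{eq:psi}
(w-1)\ch_1=G_1,\qquad(w^2-1)\ch_2=\ch_1G_1+G_2.
\end{equation}
The numbers $w-1$ and $w^2-1$ have $2$-adic valuations $k+1$ and $k+2$. So
the entries of $\tilde a$ and $\tilde b$ have valuations at least
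$2^{k-1}-k-1$ and $2^k-2k-3$. Both are positive for $k\geq4$, and then
$a=b=0$.

For $k=3$ we have $w=81$, and \eqref{eq:psi} becomes $G_1=5\tilde a$ and
$410\,\tilde b=5\tilde a^2+16G_2$. Therefore
\begin{equation}\label{eq:square}
\tilde a^2\equiv2\tilde b\pmod{16}.
\end{equation}
It follows that $\tilde a$ and $\tilde b$ commute modulo~$8$, so $ab=ba$.
If $\tilde ax=2y$, then $\tilde bx\equiv\tilde ay\pmod 8$, so
$b(\ker a)\subseteq aM$.
\end{proof}

For the rest of this section $k=3$. Suppose that the cells of $X$ are
attached to those eight dimensions lower by $\partial\sigma$, where the
matrix $\partial$ is viewed as a degree~$1$ endomorphism of~$V$. Modulo
$\Z_{(2)}$, the matrix $\ch_1$ consists of the complex $e$-invariants of
these attaching maps, and the $e$-invariant of $\sigma$ has
order~$16$~\cite{AdJ}. So $\tilde a$ is congruent modulo~$16$ to an odd
multiple of~$\partial$. By \eqref{eq:square}, the module $\HH(X)$ is given
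by
\begin{equation}\label{eq:attach}
a\equiv\partial,\qquad b\equiv\tfrac12\partial^2\pmod2.
\end{equation}

For $n\geq0$ let $L_n$ be the lightning flash with basis
$x_0,\dots,x_n,y_2,\dots,y_{n+2}$, where subscripts give degrees and the
non-trivial operations are
\[
ax_i=y_{i+1}\quad(i\geq1),\qquad bx_i=y_{i+2}\quad(i\geq0).
\]

\begin{lem}\label{lem:flash}
The module $\F_2[a,b]/(a^2,b^2)$ and the modules $L_n$ for $n\geq1$ are
$3$-realisable.
\end{lem}
\begin{proof}
We use the standard facts $2\sigma^2=0$, $\sigma\pi_{15}=0$ and
$2\pi_{30}=0$; see \cite[chapter~11]{BRo}. By a \emph{chain of type}
$(m_1,\dots,m_r)$ we mean a spectrum with one cell in each dimension
$0,8,\dots,8r$, the $8i$-cell being attached to the previous one by
$m_i\sigma$.

Use the $H$-space structure of $B\mathrm{O}$ to extend a generator
$S^8\to B\mathrm{O}$ over the third stage $J_3S^8$ of the James
construction. Pulling back to $(S^8)^3$ shows that $w_8$, $w_{16}$ and
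$w_{24}$ are non-zero. So $a$, $b$ and $ab=ba$ are non-zero on the Thom
class, and the Thom spectrum realises $\F_2[a,b]/(a^2,b^2)$.

By \eqref{eq:attach} this spectrum is a chain of type $(m_1,2m_2,m_3)$ with
all $m_i$ odd. Hence $\langle\sigma,2\sigma,\sigma\rangle$ contains zero,
and so does $\langle\sigma,2\sigma,2\sigma\rangle$. Both have indeterminacy
$\sigma\pi_{15}=0$. It follows that
\[
\langle2\sigma,\sigma,2\sigma\rangle\subseteq
\langle\sigma,2\sigma,2\sigma\rangle=\{0\},
\]
so there is a chain $W$ of type $(2,1,2)$. By \eqref{eq:attach} it
realises~$L_1$.

Let $W'$ be the $16$-skeleton of~$W$. As $2\sigma^2=0$ and
$\langle\sigma,2\sigma,\sigma\rangle=\{0\}$, the map $\sigma$ extends to a
map $u\colon\Sigma^7W'\to S^0$. As $2\pi_{30}=0$, the map $2u$ extends over
$\Sigma^7W$. The cone of this extension is a chain of type $(2,2,1,2)$.
Attach one more $16$-cell to its $8$-skeleton by a coextension
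of~$\sigma$. In the resulting spectrum,
\[
\partial x_0=2x_1,\quad\partial x_1=2x_2+y_2,\quad\partial x_2=y_3,\quad
\partial y_2=0,\quad\partial y_3=2y_4.
\]
By \eqref{eq:attach} it realises~$L_2$.

Finally, suppose that $X$ realises $L_n$. Using the top cell of $W$ and the
bottom cell of $X$, form
\[
\Sigma^{-1}W\longrightarrow S^{23}\xrightarrow{\ \sigma\ }S^{16}
\longrightarrow\Sigma^{16}X.
\]
The cone realises the extension of $L_n[2]$ by $L_1$ whose only defect is
the $a$-defect $y_3$ at the bottom class. This is $L_{n+2}$, so induction
completes the proof.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:high}]
In (b), use a wedge of spheres. In (a), we have $b^2=aba=0$, so $M$ is a
graded module over the exterior algebra on $a$ and~$b$. By Adams \&
Margolis~\cite{AM}, it is a sum of free modules and lightning flashes. Up
to shift, the latter are $\F_2$, the $L_n$ with $n\geq0$, and the modules
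obtained from $L_n$ with $n\geq1$ by deleting $x_0$, $y_{n+2}$ or both.

The condition $b(\ker a)\subseteq aM$ excludes $L_0$. Deleting $x_0$ or
$y_{n+2}$ corresponds to collapsing the bottom cell or removing the top
cell. So Lemma~\ref{lem:flash} realises every summand.
\end{proof}

\section{Invertible modules and cyclic modules}

\begin{cor}\label{cor:Q0}
If $\ker a/\im a$ has dimension at most $1$ on $M$, then $M$ is
$k$-realisable for $k\leq2$. In particular this holds for every module
which is free over $\StA(0)$.
\end{cor}
\begin{proof}
We may assume that $M$ is reduced, so that $c$ kills $aM$. If both
hypotheses of Theorem~\ref{thm:low} fail, there are $x\in\ker a$ with
$cx\neq0$, and $y\in cM$ with $y\notin aM$. Since $ay=cy=0$, the classes of
$x$ and $y$ in $\ker a/\im a$ are linearly independent, a contradiction.
\end{proof}

\begin{cor}\label{cor:invertible}
A stably invertible module of dimension greater than $1$ is $k$-realisable
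if and only if $k\leq2$.
\end{cor}
\begin{proof}
The homology of such a module with respect to each of $a$ and $Q_1=ab+ba$
is one dimensional~\cite{AP}. So Corollary~\ref{cor:Q0} applies. Also $Q_1$
must act non-trivially, so Theorem~\ref{thm:high} rules out $k\geq3$.
\end{proof}

\begin{cor}\label{cor:cyclic}
Let $M$ be a non-zero cyclic module generated in degree~$0$.
\begin{itemize}
\item For $k\leq2$, $M$ is $k$-realisable if and only if
$M\not\cong\StA(1)/\StA(1)\{\Sq^1\}$.
\item $M$ is $3$-realisable if and only if it is a quotient of
$\F_2[a,b]/(a^2,b^2)$ other than $E_b$.
\item For $k\geq4$, $M$ is $k$-realisable if and only if $M\cong\F_2$.
\end{itemize}
\end{cor}
\begin{proof}
The last two statements follow from Theorem~\ref{thm:high}. For the first,
Theorem~\ref{thm:low} covers the free module. Any other cyclic module is
reduced, so $c$ vanishes on its elements of positive degree. Thus
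$\ker a\subseteq\ker c$ unless the generator $m$ has $am=0$ and $cm\neq0$.
This happens only for $\StA(1)/\StA(1)\{\Sq^1\}$. As is well known, that
module admits no $\StA$-action, since it vanishes in degree~$4$ and
$c=\Sq^1\Sq^4+\Sq^4\Sq^1$.
\end{proof}

\section*{Concluding remarks}

Theorem~\ref{thm:low} can be applied to each summand of a module
separately. For $k\leq2$ it says nothing about an indecomposable reduced
module on which both inclusions fail. Some of these admit no
$\StA$-action, by the obstructions of~\cite{Ak}. We do not know whether
those obstructions are the only ones, or whether the classes of
$k$-realisable modules coincide for $k=0,1,2$.

Our realisations do not prescribe the action of $\Sq^{2^r}$ for
$r\geq k+2$, and we have not tried to desuspend them as far as possible. It
would be interesting to carry out the programme of~\cite{BB} for all
reduced invertible modules.

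\end{document}
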